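\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\esm}{{\mathcal E}_M}
\newcommand{\ns}{{\mathcal N}}
\newcommand{\fs}{{\mathcal F}}
\newcommand{\os}{{\mathcal O}}
\newcommand{\us}{{\mathcal U}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\comp}{\subset\subset}
\newcommand{\cinfty}{{\mathcal C}^\infty}
\newtheorem{thr}{\hspace*{-1.3mm}}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bp}{\begin{thr} {\bf Proposition. }}
\newcommand{\bc}{\begin{thr} {\bf Corollary. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bd}{\begin{thr} {\bf Definition. }}
\newcommand{\bexs}{\begin{thr} {\bf Examples. }\rm}
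\newcommand{\et}{\end{thr}}

\begin{document}

\title{Determining families for manifold-valued\\ generalized functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the main result of \cite{KSV}, moderateness and equivalence of nets of maps into a
manifold $Y$ can be read off from their compositions with all smooth functions on $Y$.
The components of an embedding are known to suffice. We determine exactly which finite or
countable families of functions have this property: they are the pseudo-immersive families
which separate points at a H\"older rate on compact sets. The same families are
characterized by an existence theorem, which produces a manifold-valued generalized function
from equations that are solvable at each generalized point. Such a family may have fewer
members than any immersion has components. For $k\ge2$ we construct a closed manifold of
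dimension $8k+1$ on which $8k+4$ functions suffice, although it does not immerse in $\R^{10k}$.
\end{abstract}

\section{Introduction}\label{intro}

Geodesics of singular metrics and flows of singular vector fields are maps into a manifold,
and their treatment in Colombeau's theory (see \cite{book}) calls for generalized functions
with a nonlinear target. The corresponding space $\gs[X,Y]$ was defined by Kunzinger
\cite{gfvm} through estimates in charts. Kunzinger, Steinbauer and Vickers then freed the
construction from charts (\cite{KSV}, Prop.\ 3.2 and Th.\ 3.3). They proved that a
c-bounded net $(u_\eps)_\eps$ is moderate precisely if all the scalar nets
$(f\circ u_\eps)_\eps$, $f\in{\mathcal D}(Y)$, are moderate, and that equivalence can be
tested in the same way. Later they replaced ${\mathcal D}(Y)$ by the components of one
embedding of $Y$ into Euclidean space (\cite{sheaves}, Prop.\ 2.2). The characterization
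has been carried over to the full setting in \cite{KN}, and descriptions by homomorphisms
of Colombeau algebras were given in \cite{Ver,Bur}. In all of these results the
differentials of the test functions span the cotangent spaces of $Y$, so that coordinates
can be recovered from the inverse function theorem.

For smooth maps it has long been known that less is needed. Joris \cite{Joris} showed that
a function is smooth if its square and its cube are. This led to the study of
\emph{pseudo-immersions} \cite{DKP,JP87,JP90}, the smooth maps $F$ for which a continuous
curve $c$ is smooth whenever $F\circ c$ is. More recent work relates them to diffeology
\cite{KMW} and extends Joris' theorem to closed sets \cite{Rainer} and to
ultradifferentiable classes \cite{Thilliez,NRS}.

The purpose of this paper is to replace the sufficient conditions of \cite{KSV,sheaves} by
a necessary and sufficient one. Call a finite or countable family of smooth functions on
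$Y$ \emph{determining} if it can take the place of ${\mathcal D}(Y)$ in both tests. Our
main result (Theorem \ref{main}) says that a family is determining if and only if it is
pseudo-immersive and, on each compact set, finitely many of its members form a map with a
H\"older continuous inverse. It also says that these are exactly the families $(f_i)$ for
which a system $f_i\circ u=g_i$ that is solvable at every generalized point has a unique
generalized solution $u$ on every relatively compact open set. Thus point values, which by
\cite{KSV}, Th.\ 3.5 decide the equality of generalized maps, also decide their existence.

In Section \ref{separate} we characterize the families that test moderateness (Theorem
\ref{mod}) and those that test equivalence (Proposition \ref{equiv}). The first property
amounts to an a priori estimate for \emph{smooth} curves. The main difficulty is to pass
from this estimate to curves of which no regularity is known and which satisfy their
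equations only approximately. This is done in Section \ref{approx} by means of analytic
geometry over Robinson's valued field. Section \ref{mainsec} contains the main theorem and
its counterpart for vector bundle homomorphisms. In Section \ref{appl} we treat analytic
families, prove Joris' theorem in $\gs(X)$, and show that the number of test functions can
lie arbitrarily far below the immersion dimension (Theorem \ref{few}). We first collect the
notions that will be used.

\section{Generalized functions and test families}\label{notation}

Manifolds are smooth, Hausdorff and second countable, and $\dim Y=m\ge1$. Functions are
real-valued unless stated otherwise. Nets are indexed by $\eps\in I=(0,1]$, with no
regularity in $\eps$. A net of numbers is \emph{negligible} if it is $O(\eps^q)$ for all
$q$. The algebra $\esm(X)$ of \emph{moderate} nets consists of the nets in $\cinfty(X)$
each of whose derivatives is, on each compact set, $O(\eps^{-N})$ for some $N$. The ideal
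$\ns(X)$ consists of the moderate nets whose suprema over compact sets are negligible, and
$\gs(X)=\esm(X)/\ns(X)$. A net of maps $X\to Y$ is \emph{c-bounded} if it takes each
$L\comp X$ into a fixed compact set for small $\eps$. By $\widetilde X_c$ we denote the
nets of points which stay in a compact set for small $\eps$, modulo negligible distance.

We fix a realization of $Y$ as a closed submanifold of $\R^d$ and use it to measure
distances and derivatives. Every smooth function on $Y$ extends to $\R^d$. Hence
\cite{KSV}, Prop.\ 3.2 and Th.\ 3.3 give the following description of
$\gs[X,Y]=\esm[X,Y]/\!\sim$ (cf.\ \cite{sheaves}, Prop.\ 2.2). A net in $\cinfty(X,Y)$
belongs to $\esm[X,Y]$ if and only if it is c-bounded and its $d$ components are moderate.
Two such nets are equivalent if and only if $\sup_L|u_\eps-v_\eps|$ is negligible for every
$L\comp X$.

A \emph{test family} is a sequence $\fs=(f_1,f_2,\dots)$ in $\cinfty(Y)$. Finite families
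are included by allowing repetitions. We write $F_k=(f_1,\dots,f_k):Y\to\R^k$.

\bd\label{detdef} Let $\fs$ be a test family.
\begin{itemize}
\item[(i)] $\fs$ detects moderateness if, for every $X$, each c-bounded net
$(u_\eps)_\eps\in\cinfty(X,Y)^I$ with $(f\circ u_\eps)_\eps\in\esm(X)$ for all $f\in\fs$
belongs to $\esm[X,Y]$.
\item[(ii)] $\fs$ detects equivalence if, for every $X$, any two nets in $\esm[X,Y]$ with
$(f\circ u_\eps-f\circ v_\eps)_\eps\in\ns(X)$ for all $f\in\fs$ are equivalent.
\item[(iii)] $\fs$ is determining if it has both properties.
\end{itemize}
\et

The implications converse to (i) and (ii) hold for every family. If $Y$ is not compact,
c-boundedness has to be assumed in (i), because a net of points can leave all compact sets
so slowly that countably many given functions stay moderate along it.

The next two properties make no reference to nets. For finite families the first one is due
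to Joris and Preissmann \cite{JP87}.

\bd\label{pidef} A test family $\fs$ is called
\begin{itemize}
\item[(i)] pseudo-immersive if a continuous curve $c:\R\to Y$ is smooth whenever
$f\circ c$ is smooth for all $f\in\fs$;
\item[(ii)] H\"older separating if for each $K\comp Y$ there are $l\in\N$, $C>0$ and
$\alpha\in(0,1]$ with
\begin{equation}\label{holder}
|y-y'|\le C\,|F_l(y)-F_l(y')|^\alpha\qquad(y,y'\in K).
\end{equation}
\end{itemize}
\et

For a smooth vector-valued function $g$ on a compact interval $J$ of length $|J|>0$, let
$\|g\|$ be its supremum norm and put
\[
[g]_k=\max_{1\le i\le k}\|g^{(i)}\|^{1/i}.
\]
By the chain rule, $[\phi\circ g]_k\le C[g]_k$ if $\phi$ is a fixed smooth map and $g$ takes
values in a fixed compact set. We shall also use the Landau--Kolmogorov inequality
\begin{equation}\label{interp}
\|g^{(i)}\|\le C_k\big(\tau^{-i}\|g\|+\tau^{k+1-i}\|g^{(k+1)}\|\big)
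\qquad(0\le i\le k,\ 0<\tau\le|J|).
\end{equation}
Interpolation of this kind also underlies the derivative-free description of negligibility
in \cite{found}, Th.\ 13.1.

\section{Characterization of families detecting\\ moderateness or equivalence}\label{separate}

We begin with moderateness. The gluing argument below is a variant of the curve lemmas of
\cite{Boman,KM}. Since $\fs$ gives no control over linear operations on the values of a
curve, the cut-off has to be applied to its parameter.

\bt\label{mod} For a test family $\fs$ the following are equivalent.
\begin{itemize}
\item[(i)] $\fs$ detects moderateness.
\item[(ii)] If $c:\R\to Y$ is continuous, constant on $(-\infty,0]$ and smooth on
$(0,\infty)$, and if $f\circ c$ is smooth for all $f\in\fs$, then $c$ is smooth.
\item[(iii)] For all $K\comp Y$ and $j\in\N$ there is $k\in\N$ such that every smooth
$c:[-1,1]\to K$ with $[F_k\circ c]_k\le1/k$ satisfies $|c^{(i)}(0)|\le1$ for $1\le i\le j$.
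\item[(iv)] For all $K\comp Y$ and $j\in\N$ there are $k\in\N$ and $C>0$ such that, for
every compact interval $J$ and every smooth $c:J\to K$,
\begin{equation}\label{apriori}
[c]_j\le C\big(|J|^{-1}+[F_k\circ c]_k\big).
\end{equation}
\end{itemize}
In particular, every pseudo-immersive family detects moderateness.
\et

\pr Suppose first that (iii) fails for some $K$ and $j$. Choose a counterexample for each
$k$ and pass to a sufficiently sparse subsequence. We obtain smooth curves
$c_n:[-1,1]\to K$ and a point $y\in K$ such that the points $y_n=c_n(0)$ lie in a
coordinate ball about $y$ and
\begin{equation}\label{bad}
\max_{1\le i\le n}\|(F_n\circ c_n)^{(i)}\|\le e^{-n^2},\quad
|y_n-y|\le e^{-n^2},\quad \max_{1\le i\le j}|c_n^{(i)}(0)|>1 .
\end{equation}
Fix a smooth surjection $\theta:\R\to[-1,1]$, supported in $(-1,1)$, with $\theta(t)=t$
near $0$. We show that both (i) and (ii) fail.

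\noindent(i)$\Rightarrow$(iii): Put $u_\eps(t)=c_n(\theta(e^nt))$ for
$1/(n+1)<\eps\le1/n$. This net takes values in $K$. For $f\in\fs$ and $i\ge1$ we have
$(f\circ u_\eps)^{(i)}=O(e^{in-n^2})$ uniformly, so $(f\circ u_\eps)_\eps$ is moderate. But
$\max_{1\le i\le j}|u_\eps^{(i)}(0)|\ge e^n$, so $(u_\eps)_\eps$ is not.

\noindent(ii)$\Rightarrow$(iii): Let $\sigma_n\in(0,1]$ be maximal such that
$|c_n(s)-y_n|\le1/n$ for $|s|\le\sigma_n$. Put $\gamma_n(t)=c_n(\sigma_n\theta(t))$ for
$|t|\le1$. This loop equals $y_n$ near $t=\pm1$ and stays within $1/n$ of $y_n$. Moreover,
\begin{equation}\label{loop}
\max_{1\le i\le j}\|\gamma_n^{(i)}\|\ge1/n .
\end{equation}
For $\sigma_n=1$ this follows from (\ref{bad}). For $\sigma_n<1$ the loop reaches distance
$1/n$ from $\gamma_n(0)$, and the mean value theorem applies.

Let $c=y$ on $(-\infty,0]$ and $c=y_1$ on $[1,\infty)$. On the left half of
$[2^{-n},2^{1-n}]$ let $c$ run through the coordinate segment from $y_{n+1}$ to $y_n$,
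using a rescaled copy of one fixed smooth step function which is constant near its ends. On
the right half let $c$ be $\gamma_n$, affinely reparametrized. Then $c$ is continuous, and
smooth on $(0,\infty)$. For $f\in\fs$ and $i\ge1$, (\ref{bad}) gives
$(f\circ c)^{(i)}=O(2^{in}e^{-n^2})$ on $[2^{-n},2^{1-n}]$. These bounds tend to $0$, so
$f\circ c$ is smooth on $\R$. By (\ref{loop}), however, some derivative of $c$ of order at
most $j$ reaches the size $2^n/n$ on that interval. Thus $c$ is not smooth.

\noindent(iii)$\Rightarrow$(iv): Take $k$ from (iii) for $K$ and $2j$, and set
$\lambda=|J|^{-1}+[F_k\circ c]_k$. Let $t_0\in J$ and $0<\kappa\le1/2$. For a suitable
choice of sign, the curve
\[
\gamma(s)=c(t_0\pm\kappa s^2/\lambda)
\]
is defined on $[-1,1]$. The chain rule gives $\|(F_k\circ\gamma)^{(i)}\|\le C_k\kappa$ for
$1\le i\le k$. Hence $[F_k\circ\gamma]_k\le1/k$ for some $\kappa$ depending only on $k$. For
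$1\le i\le j$ we conclude that
\[
\frac{(2i)!}{i!}\Big(\frac\kappa\lambda\Big)^i|c^{(i)}(t_0)|=|\gamma^{(2i)}(0)|\le1 .
\]
This is (\ref{apriori}) with $C=1/\kappa$.

\noindent(iv)$\Rightarrow$(i): Let $(u_\eps)_\eps$ be as in Definition \ref{detdef} (i).
Apply (\ref{apriori}) to the restrictions of $u_\eps$ to segments of a fixed length in a
compact coordinate ball of $X$. It follows that the directional derivatives of $u_\eps$ of
order $j$ are locally $O(\eps^{-N})$ for some $N$, uniformly in the direction. By
polarization the same holds for all partial derivatives of order $j$.

\noindent(iv)$\Rightarrow$(ii): For $c$ as in (ii) and $q\in\N$ put $c_q(t)=c(t^{1/q})$,
$0\le t\le1$. Each $f\circ c-f(c(0))$ is flat at $0$, so $f\circ c_q$ is smooth on $[0,1]$.
Applying (\ref{apriori}) on $[\delta,1]$ and letting $\delta\to0$, we see that every
derivative of $c_q$ is bounded on $(0,1]$. The case $q=1$ shows that $c|_{[0,1]}$ is smooth.
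Since $c_q$ is Lipschitz, $c(t)-c(0)=O(t^q)$ for every $q$. Hence all right derivatives of
$c$ at $0$ vanish, and $c$ is smooth.
\ep

Equivalence is easier to handle.

\bp\label{equiv} A test family detects equivalence if and only if it is H\"older
separating.
\et

\pr Sufficiency follows by inserting $u_\eps(p)$ and $v_\eps(p)$ into (\ref{holder}).
Suppose that no inequality (\ref{holder}) holds on some $K\comp Y$. Then there are
$y_n,y_n'\in K$ with
\[
\eps_n:=|y_n-y_n'|/n>|F_n(y_n)-F_n(y_n')|^{1/n}.
\]
Restrict $n$ to an infinite set along which $\eps_n\le1$ decreases strictly to $0$. Define
nets of constant maps by $u_{\eps_n}=y_n$, $v_{\eps_n}=y_n'$, and $u_\eps=v_\eps=y_1$ for
all other $\eps$. They are moderate. They are not equivalent, since
$|u_{\eps_n}-v_{\eps_n}|\ge\eps_n$. On the other hand $|f_i(y_n)-f_i(y_n')|\le\eps_n^n$ for
$n\ge i$, so all the nets $(f_i\circ u_\eps-f_i\circ v_\eps)_\eps$ are negligible.
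\ep

\section{Approximate lifts of smooth curves}\label{approx}

In this section we estimate the differences
\[
\Delta_h^jw(t)=\sum_{i=0}^j(-1)^{j-i}\binom ji w(t+ih)\in\R^d
\]
of an arbitrary curve $w$ for which $F_k\circ w$ is close to a smooth curve $g$. The
equations $F_k(y)=g(t)$ may be degenerate along the whole of $w$. The following lemma will
allow us to replace them by nondegenerate ones.

Let $\FF$ be a field of characteristic $0$ which is complete for a nontrivial
non-Archimedean absolute value, and let $\os$ be its closed unit ball. The Tate algebra
$T=\FF\langle s,z_1,\dots,z_m\rangle$ consists of the power series whose coefficients tend
to $0$. Its elements are analytic functions on $\os^{1+m}$. The ring $T$ is Noetherian of
dimension $m+1$, and its localization at a point of $\os^{1+m}$ is regular, with the
centered coordinates as regular parameters (\cite{BGR}, Chapters 5--7). The analytic
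implicit function theorem holds over $\FF$ (\cite{Serre}, Part II). The use of derivations
in the next proof follows Whitney's treatment of real varieties \cite{Whitney}.

\blem\label{tate} Suppose that the common zero set $\Gamma\subseteq\os\times\os^m$ of some
elements of $T$ is the graph of a map $\os\to\os^m$. Then there is $A\in T^m$ which vanishes
on $\Gamma$ and for which $\det\partial_zA$ has only finitely many zeros on $\Gamma$.
\et

\pr In the topology whose closed sets are the zero sets of ideals of $T$, the set $\Gamma$
has finitely many irreducible components. Let $Z$ be an infinite component and $\pp$ the
prime ideal of all elements vanishing on $Z$. This ideal is not maximal.

Let $r\ge0$ be the largest number for which there are $A_1,\dots,A_r\in\pp$ whose Jacobian
matrix, with respect to all $m+1$ variables, has an $r\times r$ minor $\mu\notin\pp$.
Choose $p\in Z$ with $\mu(p)\ne0$. The $A_i$ are part of a regular system of parameters at
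$p$. Hence $r\le\operatorname{ht}\pp\le m$.

Near $p$ the set $M=\{A_1=\dots=A_r=0\}$ is an analytic manifold. The $m+1-r$ variables $x$
which do not index a column of $\mu$ are coordinates on it. For such an $x$ and $H\in T$,
let $V_xH$ be the Jacobian determinant of $(A_1,\dots,A_r,H)$ with respect to the variables
of $\mu$ and $x$. Then $V_x$ is a derivation of $T$ which annihilates the $A_i$ and acts on
$M$ as $\mu\,\partial/\partial x$. By maximality of $r$ it maps $\pp$ into $\pp$. So for
$H\in\pp$ all iterated derivatives $V_{x_1}\cdots V_{x_i}H$ vanish at $p$. By induction on
the order, the Taylor series of $H|_M$ at $p$ is zero. Applying this to finitely many
generators of $\pp$, we find that $Z$ contains a neighborhood of $p$ in $M$.

The function $s$ is injective on this neighborhood, because $Z\subseteq\Gamma$. As
$\dim M\ge1$, its differential on $M$ is nonzero at some point $p'$ of the neighborhood.
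Near $p'$ the level set of $s$ in $M$ is a manifold of dimension $m-r$ consisting of one
point. Therefore $r=m$. Since $ds,dA_1,\dots,dA_m$ are independent at $p'$, the map
$A_Z=(A_1,\dots,A_m)$ satisfies $\det\partial_zA_Z\notin\pp$. Moreover
$\operatorname{ht}\pp=m$. If $H\notin\pp$, the finitely many minimal primes over $\pp+(H)$
are therefore maximal, so $H$ has only finitely many zeros on $Z$.

For each infinite component $Z$ choose $H_Z\in T$ which vanishes on all other components
but not on all of $Z$. Put $A=\sum_ZH_Z^2A_Z$. This map vanishes on $\Gamma$. On $Z$ we have
$\det\partial_zA=H_Z^{2m}\det\partial_zA_Z$, which has finitely many zeros there. The
remaining components are finite.
\ep

\bp\label{stable} Let $\fs$ be determining, $K\comp Y$ and $j\in\N$. There is $k\ge j$ with
the following property. If $0<h\le1/k$, if $g:[-1,1]\to\R^k$ is smooth with $[g]_k\le1$,
and if $w:[-1,1]\to K$ is any map with $|F_k\circ w-g|\le h^k$, then
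\[
|\Delta_h^jw(0)|\le h^{j/2}.
\]
\et

\pr Otherwise there are, for each $n\ge j$, data $h_n,g_n,w_n$ which satisfy the hypotheses
with $k=n$ and for which
\begin{equation}\label{contra}
|\Delta_{h_n}^jw_n(0)|>h_n^{j/2}.
\end{equation}
We shall find an interval $[a_n,b_n]$, with $h_n\ll a_n\ll b_n$, on which $w_n$ is very
close to a smooth curve. A Taylor polynomial of that curve will then approximate $w_n$ on
$[0,a_n]$.

Fix a free ultrafilter $\us$ on $\N$. All assertions about $n$ are meant for \emph{almost
all} $n$, that is, for a set of $n$ belonging to $\us$. Constants do not depend on $n$. We
write $h$ for $h_n$, and $g_{n,k}$ for the first $k$ components of $g_n$.

Let $K'$ be a compact neighborhood of $K$, and take $l$ and $\alpha$ from (\ref{holder}) for
$K'$. Then
\begin{equation}\label{whold}
|w_n(t)-w_n(t')|\le C(|t-t'|+h^n)^\alpha .
\end{equation}
Put $y_n=w_n(0)$. Choose a closed coordinate ball $B\subseteq K'$ centered at
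$\lim_\us y_n$. Until the last step we identify $B$ with a ball in $\R^m$; this changes
(\ref{holder}), (\ref{apriori}) and (\ref{whold}) only by constants.

\smallskip\noindent{\em Step 1: Passage to a valued field.}
Let $\FF$ be the ring of real sequences with $|x_n|\le h^{-N}$ almost everywhere for some
$N$, modulo those with $|x_n|\le h^N$ almost everywhere for each $N$. This is Robinson's
field of asymptotic numbers. It contains $\R$ and is complete for the valuation
\[
\nu(x)=\lim\nolimits_\us\frac{\log|x_n|}{\log h_n}\in\R\cup\{\infty\}
\]
(see \cite{LR}). Its unit ball is $\os=\{\nu\ge0\}$. Set $\beta=\alpha/8$ and, for
$|s|,|z|\le h^{-\beta/2}$,
\[
z_n(s)=h^{-\beta}\big(w_n(h^{1/4}s)-y_n\big),\qquad
E_n(s,z)=F_l(y_n+h^\beta z)-g_{n,l}(h^{1/4}s).
\]
Here $|h^{1/4}s|\le h^{3/16}$, so (\ref{whold}) gives $|z_n(s)|\le Ch^{\alpha/16}\le1$. It
also shows that $\zeta([s_n])=[z_n(s_n)]$ is a well-defined map $\os\to\os^m$.

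We have $|E_n(0,0)|\le h^n$, and the derivatives of $E_n$ of any fixed order $i\ge1$ are
$O(h^{\beta i})$. So the Taylor coefficients of the $E_n$ at the origin define an element
$E\in T^l$. The Taylor remainder of order $i$ is $O(h^{\beta i/2})$, whence
$E([s_n],[x_n])=[E_n(s_n,x_n)]$ on $\os\times\os^m$. It follows that $E(s,\zeta(s))=0$.
Conversely, $E(s,z)=0$ implies $z=\zeta(s)$ by (\ref{holder}). Thus the zero set of $E$ is
the graph of $\zeta$.

Take $A$ from Lemma \ref{tate}. After multiplication by a nonzero constant, all its
coefficients have valuation at least $1$. Put $D=\det\partial_zA$. Only finitely many $s$
satisfy $D(s,\zeta(s))=0$, so there are real numbers $0<\delta_1<\delta_2<1/8$ with
\begin{equation}\label{gap}
D(s,\zeta(s))\ne0\qquad\text{whenever }\delta_1\le\nu(s)\le\delta_2 .
\end{equation}
Let $J_n=[h^{\delta_2},h^{\delta_1}]$, and let $\Sigma\subseteq\os$ be the set of classes of
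sequences $s_n\in J_n$.

\smallskip\noindent{\em Step 2: A uniform bound for the determinant.}
For $Q\in\N$ delete from $A$ all terms whose coefficients have valuation greater than $Q$,
and choose representatives of the finitely many remaining coefficients. This gives real
polynomial maps $A_n^Q$ of degree bounded in $n$. Put $D_n^Q=\det\partial_zA^Q_n$. At every
point of $\os^{1+m}$, the classes of $A_n^Q$ and $D_n^Q$ differ from the values of $A$ and
$D$ by elements of valuation greater than $Q$.

We claim that there is $N\in\N$ with $\nu(D(s,\zeta(s)))<N$ for all $s\in\Sigma$. If not,
choose for each $Q$ a sequence $s_n^Q\in J_n$ at which this valuation exceeds $Q$. Then
\begin{equation}\label{diag}
|D_n^{i}(s_n^Q,z_n(s_n^Q))|\le h^{i}\qquad(1\le i\le Q)
\end{equation}
for almost all $n$. Let $Q(n)$ be the largest $Q\le n$ for which (\ref{diag}) holds at $n$,
or $1$ if there is none. Then $Q(n)\to\infty$ along $\us$. So the point
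$s=[s_n^{Q(n)}]\in\Sigma$ satisfies $\nu(D(s,\zeta(s)))\ge i$ for every $i$, contradicting
(\ref{gap}).

Now fix any $Q>2N$. For almost all $n$ we have
\begin{equation}\label{nondeg}
|A_n^Q(s,z_n(s))|\le h^Q,\qquad|D_n^Q(s,z_n(s))|\ge h^N\qquad\text{for all }s\in J_n .
\end{equation}
Indeed, both inequalities hold almost everywhere along each sequence $s_n\in J_n$, and we
may choose $s_n$ to violate one of them whenever this is possible. Furthermore, the
coefficients of $A_n^Q$ are at most $h^{1/2}$ in modulus. Hence all derivatives of $A_n^Q$
have norm at most $1$ for $|s|,|z|\le2$.

\smallskip\noindent{\em Step 3: Smooth approximation over $J_n$.}
For $s\in J_n$ let $\Lambda=\partial_zA_n^Q(s,z_n(s))$. From $\|\Lambda\|\le1$ and
(\ref{nondeg}) we get $\|\Lambda^{-1}\|\le h^{-N}$. On the closed ball of radius $h^N/2$
about $z_n(s)$, the map $z\mapsto z-\Lambda^{-1}A_n^Q(s,z)$ has derivative of norm at most
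$1/2$. It moves the center by at most $h^{Q-N}\le h^N/4$. So $A_n^Q(s,\cdot)$ has exactly
one zero $\xi_n(s)$ in this ball, and
\[
|\xi_n(s)-z_n(s)|\le2h^{Q-N},\qquad\|\partial_zA_n^Q(s,\xi_n(s))^{-1}\|\le2h^{-N}.
\]
Consider the smooth local solution of $A_n^Q=0$ through $(s,\xi_n(s))$. By (\ref{whold}),
its value at any $s'$ close enough to $s$ lies within $3h^{Q-N}+Ch^{\alpha n-\beta}<h^N/2$
of $z_n(s')$. It therefore equals $\xi_n(s')$, and $\xi_n$ is smooth on $J_n$.
Differentiating $A_n^Q(s,\xi_n(s))=0$ gives $\|\xi_n^{(i)}\|\le C_ih^{-(2i-1)N}$ by
induction on $i\ge1$.

Put $a_n=h^{1/4+\delta_2}$ and $b_n=h^{1/4+\delta_1}$, and define $v_n:[a_n,b_n]\to B$ by
$v_n(t)=y_n+h^\beta\xi_n(h^{-1/4}t)$. On this interval
\begin{equation}\label{vn}
|v_n-w_n|\le2h^{Q-N},\qquad[v_n]_i\le C_ih^{-2N-1}\quad(i\in\N).
\end{equation}
Note that $N$, $\delta_1$ and $\delta_2$ do not depend on $Q$.

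\smallskip\noindent{\em Step 4: The a priori estimate.}
Choose an integer $q$ with $\alpha q(\delta_2-\delta_1)\ge j$. Choose $k\ge l$ such that
(\ref{apriori}) holds for $K'$ and the order $q$. Finally set
\[
R=(k+1)(2N+1)+q,\qquad Q=N+kR+q .
\]
By (\ref{vn}), the function $e_n=F_k\circ v_n-g_{n,k}$ on $[a_n,b_n]$ satisfies
$\|e_n\|\le Ch^{Q-N}$ and $\|e_n^{(k+1)}\|\le Ch^{-(k+1)(2N+1)}$. The interval has length at
least $b_n/2\ge h$. So (\ref{interp}) with $\tau=h^R$ yields
\begin{equation}\label{err}
\|e_n^{(i)}\|\le Ch^q\qquad(0\le i\le k).
\end{equation}
We may assume that $k$ was chosen with $k\ge q$. By (\ref{err}),
$[F_k\circ v_n]_k\le2$, and (\ref{apriori}) improves (\ref{vn}) to $[v_n]_q\le C/b_n$.

\smallskip\noindent{\em Step 5: Extrapolation.}
Let $P_n$ be the Taylor polynomial of $v_n$ at $a_n$ of degree $q-1$. On $[0,a_n]$ we have
$|P_n-v_n(a_n)|\le Ca_n/b_n$, so $P_n$ takes values in $B$. Also $[P_n]_q\le C/b_n$ there.
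The derivatives of $F_l\circ P_n-g_{n,l}$ of order less than $q$ are $O(h^q)$ at $a_n$, by
(\ref{err}). Its derivative of order $q$ is $O(b_n^{-q})$ on $[0,a_n]$. Taylor's formula
gives
\[
|F_l\circ P_n-g_{n,l}|\le C\big(h^q+(a_n/b_n)^q\big)\le Ch^{q(\delta_2-\delta_1)}
\qquad\text{on }[0,a_n].
\]
By (\ref{holder}) and the choice of $q$, it follows that $|P_n-w_n|\le Ch^j$ on $[0,a_n]$.

Regard $P_n$ again as a curve in $Y\subseteq\R^d$. The last estimate and
$[P_n]_j\le C/b_n$ remain valid. Since $jh\le a_n$ and $b_n\ge h^{3/8}$,
\[
|\Delta_h^jw_n(0)|\le|\Delta_h^jP_n(0)|+Ch^j\le C(h/b_n)^j\le Ch^{5j/8}.
\]
This contradicts (\ref{contra}).
\ep

\section{Characterization of determining families}\label{mainsec}

We can now prove the main result.

\bt\label{main} For a test family $\fs=(f_1,f_2,\dots)$ on $Y$ the following are equivalent.
\begin{itemize}
\item[(i)] $\fs$ is determining.
\item[(ii)] $\fs$ is pseudo-immersive and H\"older separating.
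\item[(iii)] Let $X$ be any manifold and $g_1,g_2,\ldots\in\gs(X)$. Suppose that for each
$\tilde p\in\widetilde X_c$ there is $\tilde y\in\widetilde Y_c$ with
$f_i(\tilde y)=g_i(\tilde p)$ for all $i$. Then for each relatively compact open set
$U\subseteq X$ there is exactly one $u\in\gs[U,Y]$ with $f_i\circ u=g_i|_U$ for all $i$.
\end{itemize}
\et

\pr (ii)$\Rightarrow$(i) follows from Theorem \ref{mod} and Proposition \ref{equiv}.

\smallskip\noindent(i)$\Rightarrow$(iii): Uniqueness holds because $\fs$ detects
equivalence. For existence, choose representatives and write
$G_{k,\eps}=(g_{1,\eps},\dots,g_{k,\eps})$. Let $L$ be a compact neighborhood of
$\overline U$.

\smallskip\noindent{\em Step 1: A rough solution.}
There is $K\comp Y$ such that
\[
d_k(\eps)=\sup_{x\in L}\operatorname{dist}\big(G_{k,\eps}(x),F_k(K)\big)
\]
is negligible for every $k$. Suppose not, and let $(K_i)$ be a compact exhaustion of $Y$.
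For each $i$ there are $k_i$ and $q_i$ such that
$\operatorname{dist}(G_{k_i,\eps}(x),F_{k_i}(K_i))>\eps^{q_i}$ for pairs
$(\eps,x)\in I\times L$ with arbitrarily small $\eps$. Choose a sequence $(\eps_n,x_n)$,
with $\eps_n$ decreasing strictly to $0$, which contains infinitely many such pairs for
each $i$. Put $p_{\eps_n}=x_n$, and $p_\eps=x_1$ for all other $\eps$. A point $\tilde y$
corresponding to $\tilde p=[(p_\eps)_\eps]$ could not be supported in any $K_i$. This
contradiction proves the claim.

Choose integers $\kappa=\kappa(\eps)$ tending to $\infty$ so slowly that
$d_\kappa(\eps)<\eps^\kappa$ for small $\eps$. By compactness of $L$ there are Borel maps
$w_\eps:L\to K$, each with finitely many values, such that
\begin{equation}\label{rough}
|F_\kappa\circ w_\eps-G_{\kappa,\eps}|<\eps^\kappa\qquad\text{on }L .
\end{equation}

\smallskip\noindent{\em Step 2: Smoothing in a chart.}
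We work near a compact subset of a chart contained in the interior of $L$. All operators
below involve only points at distance $O(\eps)$, so they are defined for small $\eps$. Fix
a smooth function $\phi$ of integral $1$ supported in $\{1/2\le|\xi|\le1\}$. Put
\[
M_rw(x)=\int w(x+r\xi)\phi(\xi)\,d\xi,\qquad r_0=\eps^{\sqrt\kappa}.
\]
The net $r_0$ is negligible. By (\ref{holder}), (\ref{rough}) and moderateness of
$(G_{l,\eps})_\eps$, the difference $M_{r_0}w_\eps-w_\eps$ is uniformly negligible. We show
that $(M_{r_0}w_\eps)_\eps$ is moderate, using the classical Steklov means of approximation
theory.

Let $\gamma$ be a multi-index and $j=2|\gamma|+2$. Take $k$ from Proposition \ref{stable}.
Choose $N\ge1$ such that the derivatives of $G_{k,\eps}$ of order at most $k$ have norm at
most $\eps^{-N}$ for small $\eps$. For $r_0/2\le|\xi|\le\eps^{N+1}$ consider
\[
g(t)=G_{k,\eps}\big(x+\eps^Nt\,\xi/|\xi|\big),\quad
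w(t)=w_\eps\big(x+\eps^Nt\,\xi/|\xi|\big),\quad h=\eps^{-N}|\xi| .
\]
For small $\eps$ we have $[g]_k\le1$, $h\le1/k$, $\kappa\ge k$ and
$\eps^\kappa\le(r_0/2)^k\le h^k$. So Proposition \ref{stable} gives
\begin{equation}\label{diff}
|\Delta_\xi^jw_\eps(x)|\le\eps^{-Nj/2}|\xi|^{j/2}.
\end{equation}
Put $S_r=\sum_{i=1}^j(-1)^{i+1}\binom jiM_{ir}$. These convolution operators commute and are
uniformly bounded in the supremum norm. Both $\partial^\gamma S_r$ and
$\partial^\gamma M_r$ have norm at most $Cr^{-|\gamma|}$. Since
$w-S_rw=(-1)^j\int\Delta^j_{r\xi}w\;\phi(\xi)\,d\xi$, (\ref{diff}) implies
\[
|w_\eps-S_rw_\eps|\le C\eps^{-Nj/2}r^{|\gamma|+1}\qquad(r_0\le r\le\eps^{N+1}).
\]
Let $r_i=2^ir_0$, and let $b$ be the last index with $r_b\le\eps^{N+1}$. Then
\[
w_\eps=(1+S_{r_0})(1-S_{r_0})w_\eps
+\sum_{i=0}^{b-1}(S_{r_i}+S_{r_{i+1}})(S_{r_i}-S_{r_{i+1}})w_\eps+S_{r_b}^2w_\eps .
\]
Apply $\partial^\gamma M_{r_0}$. Let the derivative fall on $M_{r_0}$ in the first term, on
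$S_{r_i}+S_{r_{i+1}}$ in the sum, and on $S_{r_b}$ in the last term. This gives
\[
|\partial^\gamma M_{r_0}w_\eps|\le C\eps^{-Nj/2}\sum_{i=0}^br_i+Cr_b^{-|\gamma|}
\le C\big(\eps^{-Nj/2}+\eps^{-(N+1)|\gamma|}\big),
\]
which is the required bound.

\smallskip\noindent{\em Step 3: Return to $Y$.}
We patch and retract as in the proof of \cite{sheaves}, Th.\ 2.3. A finite partition of
unity combines the nets of Step 2 into a moderate $\R^d$-valued net $(v_\eps)_\eps$ near
$\overline U$, with $\sup_U|v_\eps-w_\eps|$ negligible. Let $\pi$ be the smooth retraction
of a tubular neighborhood onto $Y$. For small $\eps$, the set $v_\eps(U)$ lies in a fixed
compact subset of that neighborhood. Put $u_\eps=\pi\circ v_\eps|_U$ for these $\eps$, and
let $u_\eps$ be constant otherwise. Then $(u_\eps)_\eps\in\esm[U,Y]$ and
$\sup_U|u_\eps-w_\eps|$ is negligible. By (\ref{rough}), the moderate nets
$(f_i\circ u_\eps-g_{i,\eps})_\eps$ belong to $\ns(U)$.

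\smallskip\noindent(iii)$\Rightarrow$(ii): For $u\in\gs[X,Y]$ the functions
$g_i=f_i\circ u$ satisfy the hypothesis of (iii). The uniqueness assertion therefore shows
that $\fs$ detects equivalence. By Proposition \ref{equiv} it is H\"older separating.

Let $c:\R\to Y$ be continuous with all $f_i\circ c$ smooth. The classes $g_i$ of the
constant nets $(f_i\circ c)_\eps$ satisfy the hypothesis of (iii), with
$\tilde y=[(c(p_\eps))_\eps]$. Let $[(u_\eps)_\eps]$ be the solution on a bounded open
interval, and let $J$ be a compact subinterval. By (\ref{holder}), $\sup_J|u_\eps-c|$ is
negligible. We conclude by a familiar regularity argument (cf.\ \cite{PSV}). On $J$ the
functions $e_n=u_{2^{-n}}-u_{2^{-n-1}}$ satisfy $\|e_n\|=O(2^{-nq})$ for all $q$. For each
$k$ there is $N$ with $\|e_n^{(k+1)}\|=O(2^{nN})$. Now (\ref{interp}) with
$\tau=2^{-n(N+1)}$ gives $\|e_n^{(i)}\|=O(2^{-n})$ for $i\le k$. Hence $u_{2^{-n}}$
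converges on $J$ with all derivatives, and its limit $c$ is smooth.
\ep

Condition (ii) obviously holds for the components of an embedding. It also holds for their
products with a sequence of cut-off functions exhausting $Y$, and these products lie in
${\mathcal D}(Y)$. So the criteria of \cite{KSV,sheaves} are special cases of the
implication (ii)$\Rightarrow$(i). Any set of functions containing a determining family can
of course be used as well; we do not claim a converse for uncountable sets.

Combining Theorems \ref{mod} and \ref{main} with Proposition \ref{equiv}, we obtain a
statement in which no generalized functions occur.

\bc A H\"older separating test family is pseudo-immersive if and only if it satisfies the a
priori estimates {\rm(\ref{apriori})}. To verify that it is pseudo-immersive, it suffices to
consider continuous curves which are constant on $(-\infty,0]$ and smooth on $(0,\infty)$.
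\et

The results of \cite{KSV}, Prop.\ 4.1 and Th.\ 4.2 on vector bundle homomorphisms can be
sharpened in the same way. Recall that a net of homomorphisms is vb-moderate if its base
net is moderate and the matrices representing it in vector bundle charts satisfy moderate
estimates. Likewise, vb-equivalence means equivalence of the base nets together with
negligible differences of these matrices. Let $E'\to Y$ be a real vector bundle of rank
$m'$. We call a sequence $(\hat f_i)$ in $\mathrm{Hom}(E',\R\times\R^{m'})$ determining if
composition with its members detects both properties, in the sense of Definition
\ref{detdef}, for nets of homomorphisms from any bundle into $E'$ with c-bounded base nets.

\bc The sequence $(\hat f_i)$ is determining if and only if its base maps form a
pseudo-immersive, H\"older separating family and no nonzero vector of $E'$ is annihilated by
the fiber components of all $\hat f_i$.
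\et

\pr Suppose that $(\hat f_i)$ is determining. Testing nets of homomorphisms which are zero
on the fibers shows that the base maps are determining, so Theorem \ref{main} applies. If
all fiber components annihilate $e\in E'_y$, consider the two constant homomorphisms from a
trivial line bundle which send $1$ to $e$ and to $0\in E'_y$. They have the same
compositions with the $\hat f_i$, so $e=0$.

Conversely, Theorem \ref{main} takes care of the base nets $(\underline{u_\eps})_\eps$. Near
a compact subset of the domain of a chart of $E'$, finitely many fiber components form a
matrix $\Lambda(y)$ of rank $m'$. It has the smooth left inverse
$\Lambda^+=(\Lambda^t\Lambda)^{-1}\Lambda^t$. The matrix of $u_\eps$ equals
$(\Lambda^+\circ\underline{u_\eps})W_\eps$, where $W_\eps$ is made up of the matrices of the
corresponding $\hat f_i\circ u_\eps$. The required estimates follow from the chain rule and
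the mean value theorem.
\ep

\section{Determining families with critical points}\label{appl}

We shall use Joris' theorem in its complex form: a function $g:\R\to\C$ is smooth if $g^2$
and $g^3$ are smooth (see \cite{JP87}). Together with the identity
\begin{equation}\label{cusp}
(z-w)^3=4(z^3-w^3)-3(z+w)(z^2-w^2),
\end{equation}
it shows that the real components of $\C\ni z\mapsto(z^2,z^3)$ satisfy Theorem \ref{main}
(ii). They form a determining family, although all their differentials vanish at $0$. More
generally, we have the following.

\bc Let $Y$ be a real analytic manifold and $F:Y\to\R^N$ a real analytic map. The
components of $F$ are determining if and only if $F$ is an injective pseudo-immersion. This
is the case if $F$ is injective and its holomorphic extension is injective in a complex
neighborhood of each point.
\et

\pr If $F$ is injective, the analytic function $|F(y)-F(y')|^2$ vanishes exactly on the
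diagonal. By {\L}ojasiewicz's inequality (\cite{Mal}, Ch.\ IV) it is locally bounded below
by a constant times a power of the distance to the diagonal. This gives (\ref{holder}), and
the first assertion follows from Theorem \ref{main}.

For the second, let $c$ be continuous with $F\circ c$ smooth, and fix $t_0$. Let $B$ be the
ring of holomorphic germs at $c(t_0)$, and $A$ the subring of germs pulled back by $F$. An
injective holomorphic germ is finite, so $B$ is finite over $A$, and $B\otimes_AB$ is the
local ring of the complex space $\{F(z)=F(z')\}$. This space is supported on the diagonal.
By R\"uckert's Nullstellensatz the kernel of $B\otimes_AB\to B$ is nilpotent. Since the
characteristic is $0$, the map $\operatorname{Spec}B\to\operatorname{Spec}A$ is thus
bijective with trivial residue field extensions. By Swan's description of such extensions
(\cite{Swan}, \S2), every element of $B$ lies in a ring $A[b_1,\dots,b_r]$ with
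$b_i^2,b_i^3\in A[b_1,\dots,b_{i-1}]$ for all $i$. Joris' theorem shows successively that
the $b_i\circ c$ are smooth near $t_0$. Hence so are the coordinates of $c$.
\ep

Next we obtain Joris' theorem for the Colombeau algebra. Part (ii) says that this ring is
seminormal in the sense of \cite{Swan}.

\bc Consider complex-valued functions on a manifold $X$.
\begin{itemize}
\item[(i)] A net $(u_\eps)_\eps$ of smooth functions is moderate if $(u_\eps^2)_\eps$ and
$(u_\eps^3)_\eps$ are.
\item[(ii)] If $a,b\in\gs(X)$ and $a^3=b^2$, there is a unique $u\in\gs(X)$ with $u^2=a$ and
$u^3=b$.
\end{itemize}
\et

\pr (i) On a relatively compact open set, $(\eps^Nu_\eps)_\eps$ is c-bounded for some $N$.
Apply Theorem \ref{main} to $z\mapsto(z^2,z^3)$.

(ii) Uniqueness follows from (\ref{cusp}). Since $\gs$ is a sheaf, it suffices to find $u$
locally. After multiplying $a$ by $\eps^{2N}$ and $b$ by $\eps^{3N}$, we may assume that
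$|a_\eps|\le1$ for small $\eps$. Given $\tilde p$, choose a square root $y_\eps$ of
$a_\eps(p_\eps)$ with $|y_\eps^3-b_\eps(p_\eps)|\le|y_\eps^3+b_\eps(p_\eps)|$. Then
$|y_\eps^3-b_\eps(p_\eps)|^2\le|a_\eps^3-b_\eps^2|(p_\eps)$ is negligible, and Theorem
\ref{main} (iii) applies.
\ep

Critical points can also reduce the number of functions that have to be tested.

\bt\label{few} For every $k\ge2$ there is a closed manifold $Y$ of dimension $8k+1$ which
has a determining family of $8k+4$ functions but admits no immersion into $\R^{10k}$.
\et

\pr Embed $P=\C P^{2k}$ in $\R^{8k+4}$, with normal bundle $\eta$ of rank $4k+4$. Let
$\lambda$ be the tautological complex line bundle and $x=c_1(\lambda)$. The space of linear
injections $\R^4\to\R^{4k+4}$ is $(4k-1)$-connected and $\dim P=4k$. By obstruction theory,
\[
\eta\cong\xi\oplus\lambda^{\otimes2}\oplus\lambda^{\otimes3}
\]
for a real bundle $\xi$ of rank $4k$. Let $Y$ be the unit sphere bundle of
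$\xi\oplus\lambda$. It has dimension $8k+1$. Define $F:Y\to\R^{8k+4}$ by composing
\[
\xi\oplus\lambda\to\eta,\qquad(e,z)\mapsto(e,z^{\otimes2},z^{\otimes3}),
\]
with the inclusion of $Y$ and a tubular neighborhood embedding of $\eta$. In local
trivializations the displayed map is the product of an identity map and
$z\mapsto(z^2,z^3)$. So $F$ is an injective pseudo-immersion. It satisfies (\ref{holder})
locally by (\ref{cusp}), and globally by injectivity and compactness. By Theorem \ref{main}
its components are determining.

The bundle $TY\oplus\R$ is the pullback of $TP\oplus\xi\oplus\lambda$, and $TP\oplus\eta$ is
trivial. Hence the normal bundle of any immersion of $Y$ into a Euclidean space has total
rational Pontryagin class
\[
\frac{(1+4x^2)(1+9x^2)}{1+x^2},
\]
pulled back to $Y$ (see \cite{MS}, \S15). For $k\ge2$ its $k$-th term is
$(-1)^k(1-13+36)x^{2k}=\pm24x^{2k}$. The fiber of $Y\to P$ is $S^{4k+1}$, so by the Gysin
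sequence this class is nonzero on $Y$. The normal bundle therefore has rank at least $2k$,
and the ambient dimension is at least $10k+1$.
\ep

Finally, neither half of condition (ii) in Theorem \ref{main} can be omitted, and the second
cannot be weakened to injectivity.

\bexs
\begin{itemize}
\item[(i)] On $Y=\R$ the family $(\cos,\sin)$ detects moderateness but not equivalence. The
single function $y^3$ is H\"older separating, so it detects equivalence. The curve
$t^{1/3}$ shows that it is not pseudo-immersive, so it does not detect moderateness.
\item[(ii)] Joris and Preissmann \cite{JP90} showed that
$(x,y)\mapsto(x^2,\,x^3-xe^{-1/|y|},\,y)$ is a pseudo-immersion of $\R^2$ (see also
\cite{KMW}). Add $xe^{-1/y^2}$ as a fourth component, both exponentials being $0$ at $y=0$.
The result is an injective pseudo-immersion, so it detects moderateness and separates
ordinary points. As $y\downarrow0$, however, the images of the two points
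$(\pm e^{-1/(2y)},y)$ are closer than any power of the distance between these points. By
Proposition \ref{equiv} the family does not detect equivalence.
\end{itemize}
\et

\begin{thebibliography}{99}\small

\bibitem{Boman} J.~Boman, Differentiability of a function and of its compositions with
functions of one variable, {\em Math.\ Scand.} 20 (1967), 249--268.

\bibitem{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, {\em Non-Archimedean Analysis},
Springer, 1984.

\bibitem{Bur} A.~Burtscher, An algebraic approach to manifold-valued generalized
functions, arXiv:1010.3562.

\bibitem{DKP} J.~Duncan, S.~G.~Krantz, H.~R.~Parks, Nonlinear conditions for
differentiability of functions, {\em J.\ Analyse Math.} 45 (1985), 46--68.

\bibitem{found} M.~Grosser, E.~Farkas, M.~Kunzinger, R.~Steinbauer, On the foundations of
nonlinear generalized functions I and II, {\em Mem.\ Amer.\ Math.\ Soc.} 153 (2001).

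\bibitem{book} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, R.~Steinbauer, {\em Geometric
Theory of Generalized Functions with Applications to General Relativity}, Kluwer, 2001.

\bibitem{Joris} H.~Joris, Une $C^\infty$-application non-immersive qui poss\`ede la
propri\'et\'e universelle des immersions, {\em Arch.\ Math.} 39 (1982), 269--277.

\bibitem{JP87} H.~Joris, E.~Preissmann, Pseudo-immersions, {\em Ann.\ Inst.\ Fourier} 37
(1987), no.~2, 195--221.

\bibitem{JP90} H.~Joris, E.~Preissmann, Quotients of smooth functions, {\em Kodai Math.\ J.}
13 (1990), 241--264.

\bibitem{KMW} Y.~Karshon, D.~Miyamoto, J.~Watts, Diffeological submanifolds and their
friends, arXiv:2204.10381.

\bibitem{KM} A.~Kriegl, P.~W.~Michor, {\em The Convenient Setting of Global Analysis},
Amer.\ Math.\ Soc., 1997.

\bibitem{gfvm} M.~Kunzinger, Generalized functions valued in a smooth manifold,
{\em Monatsh.\ Math.} 137 (2002), 31--49.

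\bibitem{KN} M.~Kunzinger, E.~Nigsch, Manifold-valued generalized functions in full
Colombeau spaces, arXiv:1103.5845.

\bibitem{KSV} M.~Kunzinger, R.~Steinbauer, J.~A.~Vickers, Intrinsic characterization of
manifold-valued generalized functions, {\em Proc.\ London Math.\ Soc.} 87 (2003), 451--470;
arXiv:math/0205223.

\bibitem{sheaves} M.~Kunzinger, R.~Steinbauer, J.~A.~Vickers, Sheaves of nonlinear
generalized functions and manifold-valued distributions, {\em Trans.\ Amer.\ Math.\ Soc.}
361 (2009), 5177--5192; arXiv:math/0609358.

\bibitem{LR} A.~H.~Lightstone, A.~Robinson, {\em Nonarchimedean Fields and Asymptotic
Expansions}, North-Holland, 1975.

\bibitem{Mal} B.~Malgrange, {\em Ideals of Differentiable Functions}, Oxford University
Press, 1966.

\bibitem{MS} J.~Milnor, J.~Stasheff, {\em Characteristic Classes}, Princeton University
Press, 1974.

\bibitem{NRS} D.~N.~Nenning, A.~Rainer, G.~Schindl, Nonlinear conditions for
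ultradifferentiability, arXiv:2102.03871.

\bibitem{PSV} S.~Pilipovi\'c, D.~Scarpal\'ezos, J.~Vindas, Regularity properties of
distributions through sequences of functions, {\em Monatsh.\ Math.} 170 (2013), 227--237.

\bibitem{Rainer} A.~Rainer, Arc-smooth functions on closed sets, arXiv:1801.08335.

\bibitem{Serre} J.-P.~Serre, {\em Lie Algebras and Lie Groups}, Lecture Notes in Math.\
1500, Springer, 1992.

\bibitem{Swan} R.~G.~Swan, On seminormality, {\em J.\ Algebra} 67 (1980), 210--229.

\bibitem{Thilliez} V.~Thilliez, Functions with ultradifferentiable powers,
{\em Results Math.} 75 (2020).

\bibitem{Ver} H.~Vernaeve, Isomorphisms of algebras of generalized functions,
{\em Monatsh.\ Math.} 162 (2011), 225--237.

\bibitem{Whitney} H.~Whitney, Elementary structure of real algebraic varieties,
{\em Ann.\ of Math.} 66 (1957), 545--556.

\end{thebibliography}

\end{document}
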